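\documentclass[aps,onecolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,slashed}
\def\znbb{0\nu\beta\beta}

\begin{document}

\title{Neutrinoless double beta decay and complete two-loop QCD running
at low energy scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on lepton number violation from neutrinoless double beta
($\znbb$) decay depend on how the QCD running of the Wilson coefficients
is continued below 1 GeV. Existing studies of this dependence use one
set of nuclear matrix elements and treat the eight Lorentz-vector
operators of dimension 9 at one loop only. We remove both restrictions.
We derive a closed formula for the two-loop anomalous dimension of
color-singlet multiquark operators without derivatives or penguin
contractions. It reproduces all known two-loop entries for the scalar
$\znbb$ operators and gives the missing matrix for the vector ones. We
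then bound the effect of a ``frozen'' coupling on the experimentally
allowed region, for arbitrary matrix elements and isotopes. If the
running stops at $\alpha_S^F\le0.8$, the size of this region changes by a
factor between 0.74 and 1.35 for the vector operators, and between 0.57
and 1.75 for the scalar--tensor operators. The vector operators stay
within a factor of two up to $\alpha_S^F=2$, while the left--right
operators can reach a factor 2.7 already at $\alpha_S^F=0.8$. We also
determine when the limit on an individual model can become unstable.
\end{abstract}

\maketitle

\section{Introduction}

Neutrinos are massive, but it is not known whether their masses violate
lepton number. The most sensitive test is neutrinoless double beta
($\znbb$) decay, for which KamLAND-Zen reports \cite{KZ}
\begin{equation}
T^{0\nu}_{1/2}({}^{136}{\rm Xe})>3.8\times10^{26}\ {\rm yr}
\quad(90\%\ {\rm C.L.}).
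\end{equation}
New physics can contribute through long-range mechanisms (LRM), with a
light neutrino attached to a dimension-6 vertex, and through short-range
mechanisms (SRM), described by dimension-9 operators \cite{Pas}. In both
cases the Wilson coefficients must be evolved with QCD from the scale of
new physics to a hadronic scale \cite{GHK15,Arbelaez}.

Gonz\'alez, Hirsch and Kovalenko \cite{GHK} asked whether the resulting
limits survive a continuation of this evolution from 1 GeV to the
nuclear scale of about 100 MeV. They used one-loop running, a coupling
frozen at a value $\alpha_S^F$, and a fixed set of nuclear matrix
elements (NMEs). The limits changed by roughly a factor of two or less
for $\alpha_S^F\lesssim0.8$. Ayala, Cveti\v{c} and Gonz\'alez \cite{ACG}
studied holomorphic couplings and found that the effect can exceed the
NME uncertainties. They included two-loop running for the Lorentz-scalar
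four-quark operators, where it is known from meson mixing
\cite{Ciuchini,BMU}. For the Lorentz-vector operators they could use only
the one-loop matrix of Refs.~\cite{Master,Liao}, which corrected that of
Ref.~\cite{GHK15}.

In chiral effective field theory \cite{Master} the running stops near
2 GeV, and the scale dependence is absorbed by low-energy constants. The
pionic constants of the scalar operators have been computed on the
lattice \cite{Lattice}. To our knowledge, the constants of the vector
operators have not, and their two-loop anomalous dimension has not been
given either. The vector operators thus have the least controlled
matching and also the least accurate running.

In this paper we complete the two-loop running and derive bounds on its
infrared (IR) continuation that hold for any NMEs. We use the method of
open spinor indices and the two-line counterterms of Kr\"ankl and
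Manashov \cite{KM}, who treated three-quark operators. Diagrams joining
three quark lines have to be computed for general color states, since
some of their color structures vanish in a baryon. Related two-loop
results exist for scalar six-quark operators \cite{BW}. Unreduced
two-loop poles for generic four-fermion insertions were recently
tabulated in Ref.~\cite{Aebischer} and applied there to Lorentz-scalar
operators. They offer another route to the vector matrix, which we do
not use.

Freezing remains a model of non-perturbative QCD. Our anomalous
dimensions do not depend on it, whereas our IR bounds are exact
statements about the two-loop evolution equation within this model.

\section{QCD running coupling in the infrared}
\label{sec:coupling}

We write $a=\alpha_s/4\pi$ and
\begin{equation}
\frac{da}{d\ln\mu}=-2\beta_0a^2-2\beta_1a^3,\qquad
\frac{dC}{d\ln\mu}=(a\gamma_0+a^2\gamma_1)^T C,
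\end{equation}
with $\beta_0=11-2N_f/3$ and $\beta_1=102-38N_f/3$. Below 1 GeV we set
$N_f=3$. The IR continuation multiplies $C(1\,{\rm GeV})$ by a matrix
$U$, which we take to solve
\begin{equation}\label{eq:U}
\frac{dU}{d\tau}=-\left[a(\tau)\gamma_0+a(\tau)^2\gamma_1\right]^TU,
\qquad U(0)=1 .
\end{equation}
Here $\tau$ increases towards the IR and $a(\tau)\ge0$ is arbitrary. Our
bounds depend on the coupling only through the two moments
\begin{equation}
I_1=\int a\,d\tau,\qquad I_2=\int a^2\,d\tau .
\end{equation}

Background Perturbation Theory suggests the shift
$\mu^2\to\mu^2+M_B^2$ \cite{Simonov}. Reference~\cite{GHK} applies it to
the solution of the evolution equation. This amounts to running from
$4\pi a_0=0.32$ until the coupling reaches $4\pi a_F=\alpha_S^F$. At two
loops the same prescription gives
\begin{equation}\label{eq:moments}
I_1=\frac{\ln(a_F/a_0)-L}{2\beta_0},\qquad I_2=\frac{L}{2\beta_1},\qquad
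L=\ln\frac{\beta_0+\beta_1a_F}{\beta_0+\beta_1a_0}.
\end{equation}
Thus $(I_1,I_2)=(0.039405,\,0.001617)$ for $\alpha_S^F=0.8$ and
$(0.069003,\,0.004613)$ for $\alpha_S^F=2$. The one-loop case is obtained
by setting $L=0$. We take $a_F\ge a_0$; in the opposite case the
evolution is simply inverted.

\section{Two-loop QCD running of Wilson coefficients}

\subsection{Anomalous dimension of multiquark operators}

Consider a local color-singlet product $\psi_1\cdots\psi_n$ with open
spinor indices. Antiquarks are written as charge-conjugate fields in the
$\bar{\bf 3}$ representation. We assume that flavor forbids contractions
among the $n$ fields, as it does for $\bar u\bar u dd$. We work in
Euclidean space and Feynman gauge, with $d=4-2\epsilon$.

Let $\gamma_{\mu\nu}$ and $\gamma_{\mu\nu\rho\sigma}$ be antisymmetrized
products of unit weight, and let a superscript label the quark line. We
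define
\begin{align}
t_{ij}&=T_i^aT_j^a,&
G_{ij}&=\gamma^{(i)}_{\mu\nu}\gamma^{(j)}_{\mu\nu},&
F_{ij}&=\gamma^{(i)}_{\mu\nu\rho\sigma}\gamma^{(j)}_{\mu\nu\rho\sigma},
\nonumber\\
W&=\gamma^{(1)}_{\mu\nu}\gamma^{(2)}_{\nu\rho}\gamma^{(3)}_{\rho\mu},&
H&=\gamma^{(1)}_{\mu\nu\rho\sigma}\gamma^{(2)}_{\mu\nu}
\gamma^{(3)}_{\rho\sigma}.
\end{align}
On a color singlet $\sum_{i<j}t_{ij}=-nC_F/2$. The Clifford algebra gives
\begin{equation}\label{eq:clifford}
G_{ij}^2=F_{ij}+4(d-2)G_{ij}+2d(d-1),\qquad
G_{12}G_{13}=H-4W-2G_{23}.
\end{equation}
Let $\chi_{ij}=1$ if fields $i,j$ have equal chirality and $\chi_{ij}=0$
otherwise, and let $P_{ij}$ exchange their spinor indices. In four
dimensions
\begin{equation}\label{eq:4d}
G_{ij}=\chi_{ij}(4-8P_{ij}),\qquad F_{ij}=48\chi_{ij}-24 .
\end{equation}

In the scheme of Ref.~\cite{KM} one subtracts the poles multiplying
antisymmetrized structures, and contracts the spinor indices afterwards
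in $d=4$. This preserves the Fierz identities. If $1+aZ_1+a^2Z_2$ is the
counterterm including field renormalization, then
\begin{equation}\label{eq:gammaZ}
\gamma_0=2\epsilon Z_1,\qquad
\gamma_1^{\rm KM}=4\epsilon Z_2-2\epsilon Z_1^2+2\beta_0Z_1 ,
\end{equation}
where $Z_1^2$ is reduced with Eq.~(\ref{eq:clifford}) before
$\epsilon\to0$.

A quark of zero momentum that absorbs a gluon of momentum $k$ supplies
the factor $g\slashed k\gamma_\mu T^a/k^2$. One-gluon exchange therefore
needs the counterterm $t_{ij}(G_{ij}+4)/4\epsilon$. Field
renormalization cancels the constant term, so that
\begin{equation}\label{eq:g0}
\gamma_0=\frac12\sum_{i<j}t_{ij}G_{ij}.
\end{equation}
We sort the two-loop diagrams by the number of quark lines they touch.

{\it One and two lines.} By Eq.~(21) of Ref.~\cite{KM}, each field adds
$C_F(17C_A/2-3C_F/2-N_f)$ to $\gamma_1^{\rm KM}$. Equation~(29) of that
paper lists the counterterms of the six classes of two-line diagrams for
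$t_{ij}=-2/3$, $C_F=4/3$, $C_A=3$. Each class has a definite color
factor, which we restore. The coefficients of $1/\epsilon$ for one pair
are then
\begin{equation}\label{eq:twoline}
\begin{array}{ll}
\text{quark self-energy:}& tC_F\,G/8,\\
\text{gluon self-energy:}& t\,(17C_A-2N_f)\,G/144,\\
\text{abelian vertex:}& -5t\,(C_F-C_A/2)\,G/8,\\
\text{non-abelian vertex:}\quad& tC_A\,(8-G)/16,\\
\text{crossed ladder:}& (t^2+C_At/2)(8+4G-F)/16,\\
\text{planar ladder:}& -t^2\,(F+48G+160)/64 .
\end{array}
\end{equation}

{\it Three lines, two gluons.} Let line 1 exchange a gluon with line 2
next to the operator, and another with line 3 further out. With
$N_{ij}(p,q)=(\slashed p\gamma_\mu)^{(i)}(\slashed q\gamma_\mu)^{(j)}$
and $\int_k=\int d^dk/(2\pi)^d$, the diagram is
\begin{equation}
D_1=g^4t_{12}t_{13}\int_k\int_l
\frac{N_{12}(k+l,k)\,N_{13}(l,l)}{(k+l)^2\,k^4\,l^6}.
\end{equation}
Set the $\overline{\rm MS}$ scale to one and write $\hat l=l/|l|$. One
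Feynman parameter gives
\begin{equation}
\int_k\frac{(k+l)_\alpha k_\beta}{(k+l)^2k^4}
=\frac{(l^2)^{-\epsilon}}{16\pi^2}
\left[\frac{1+2\epsilon}{4\epsilon}\,\delta_{\alpha\beta}
-\frac12\hat l_\alpha\hat l_\beta+O(\epsilon)\right].
\end{equation}
This is the only ultraviolet subdivergence. The IR is regulated by
$|l|>1$. In units of $1/16\pi^2$, the radial $l$ integral is
$(1+\epsilon)/2\epsilon$ for the diagram and $(1+\epsilon)/\epsilon$ for
its counterterm diagram, up to $O(\epsilon)$. The poles of their sum are
those of
\begin{equation}
a^2t_{12}t_{13}(1+\epsilon)\left\{
\left[\frac{(1+2\epsilon)(G_{12}+d)}{8\epsilon^2}
-\frac{G_{12}+4}{4\epsilon^2}\right]\frac{G_{13}+d}{d}
-\frac{\langle N_{12}(\hat l,\hat l)N_{13}(\hat l,\hat l)\rangle}
{4\epsilon}\right\}.
\end{equation}
For the angular average, use $N_{ij}(\hat l,\hat l)=1+s^{(i)}\cdot
s^{(j)}$ with $s_\mu=\hat l_\alpha\gamma_{\alpha\mu}$. For indices
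transverse to $l$ one has $s_\mu s_\nu=-\gamma_\mu\gamma_\nu$, so
\begin{equation}
\langle N_{12}N_{13}\rangle
=1+\tfrac14\,(G_{12}+G_{13}-G_{23}-W)+O(\epsilon).
\end{equation}
After Eq.~(\ref{eq:clifford}) is applied, $W$ cancels in the simple
pole. The counterterm is
\begin{equation}\label{eq:ZD1}
t_{12}t_{13}\left[\frac{(G_{12}+4)(G_{13}+4)}{32\epsilon^2}
-\frac{H+2G_{23}+4(G_{12}-G_{13})}{64\epsilon}\right].
\end{equation}
The commutator $[t_{12},t_{13}]=if^{abc}T_1^aT_2^bT_3^c$ is cyclically
symmetric. Hence the term with $G_{12}-G_{13}$ drops out of the sum over
the six permutations of the lines. For $t_{ij}=-2/3$ this sum reproduces
the counterterm $Z^{(2g)}$ of Ref.~\cite{KM}.

{\it Three lines, three-gluon vertex.} With $k_1+k_2+k_3=0$ and
$V_{\mu\nu\rho}=\delta_{\mu\nu}(k_1-k_2)_\rho+{\rm cyclic}$,
\begin{equation}
D_2=-g^4[t_{12},t_{13}]\int_{k_1}\int_{k_3}
\frac{(\slashed k_1\gamma_\mu)^{(1)}(\slashed k_2\gamma_\nu)^{(2)}
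(\slashed k_3\gamma_\rho)^{(3)}\,V_{\mu\nu\rho}}{k_1^4\,k_2^4\,k_3^4}.
\end{equation}
There is no ultraviolet subdivergence. The integral is totally
antisymmetric in the three lines. Among the available invariants $1$,
$G_{ij}$ and $W$, its pole can therefore contain only $W$.

To find the coefficient, replace
$\gamma^{(1)}_{\alpha\mu}\gamma^{(2)}_{\beta\nu}\gamma^{(3)}_{\sigma\rho}$
by $\delta_{\mu\beta}\delta_{\nu\sigma}\delta_{\rho\alpha}$,
antisymmetrized in each of the three index pairs. This maps $W$ to
$d(d-1)(d-2)/8$. It maps the numerator to $6(d-2){\cal G}/8$, where
${\cal G}=k_1^2k_3^2-(k_1\cdot k_3)^2$. In $d=4$ the numerator is thus
equivalent to ${\cal G}W/2$. Feynman parametrization gives
\begin{equation}
\int_{k_1}\frac{\cal G}{k_1^4k_2^4}
=\frac{(k_3^2)^{-\epsilon}}{16\pi^2}\left[\frac32+O(\epsilon)\right],
\end{equation}
and the $k_3$ integral supplies $1/2\epsilon$. The counterterm is
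\begin{equation}\label{eq:ZD2}
\frac{3}{8\epsilon}\,[t_{12},t_{13}]\,W .
\end{equation}

{\it Four lines.} The counterterm of two disjoint exchanges is the
product of their one-loop counterterms. It cancels in
Eq.~(\ref{eq:gammaZ}).

{\it Sum.} Each simple pole enters $\gamma_1^{\rm KM}$ with a factor 4.
In addition, the $d$ dependence of $G_{ij}^2$ in $-2\epsilon Z_1^2$
leaves $t^2(G+7/2)$ for each pair. Altogether,
\begin{align}
\gamma_1^{\rm KM}={}&nC_F\left(\tfrac{17}{2}C_A-\tfrac32C_F-N_f\right)
+\Gamma_A+\Gamma_B\nonumber\\
&+\sum_{i<j}\left[\left(\tfrac{71}{36}C_A-2C_F-\tfrac1{18}N_f\right)tG
+C_At\left(3-\tfrac18F\right)
-t^2\left(\tfrac5{16}F+G+\tfrac92\right)\right]_{ij}.
\end{align}
The three-body terms follow from Eqs.~(\ref{eq:ZD1}) and (\ref{eq:ZD2})
on eliminating $H$ and $W$ with Eq.~(\ref{eq:clifford}):
\begin{align}
\Gamma_A&=-\frac1{32}\sum_i\sum_{\substack{j<k\\ j,k\ne i}}
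\{t_{ij},t_{ik}\}\left(\{G_{ij},G_{ik}\}+8G_{jk}\right),\\
\Gamma_B&=-\frac3{16}\sum_{i<j<k}[t_{ij},t_{ik}]\,[G_{ij},G_{ik}].
\end{align}

In this scheme even the vector current runs at two loops, which would be
an artifact in an IR extrapolation. A finite renormalization
$O\to(1+ar)O$ changes the anomalous dimension by
\begin{equation}\label{eq:scheme}
\gamma_1\to\gamma_1+2\beta_0r+[r,\gamma_0].
\end{equation}
We define our scheme by $r=\gamma_0/3-3nC_F/4$. It gives the vector,
axial, scalar and pseudoscalar currents their usual $\overline{\rm MS}$
running. With Eq.~(\ref{eq:4d}) we arrive at the general formula
\begin{equation}\label{eq:master}
\boxed{\begin{aligned}
\gamma_1={}&\left(\tfrac{115}{18}C_A-4C_F-\tfrac59N_f\right)\gamma_0
-\tfrac32nC_F^2\\
&+\sum_{i<j}\left[t_{ij}^2(3-15\chi_{ij}-G_{ij})
-6C_A\chi_{ij}t_{ij}\right]+\Gamma_A+\Gamma_B .
\end{aligned}}
\end{equation}
Both $\gamma_0$ and $\gamma_1$ are Hermitian on the space of spin and
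color indices. From now on we write
$\gamma_1=\bar\gamma-\frac59N_f\gamma_0$.

\subsection{Perturbative Wilson coefficients}

{\bf (A)} {\it Short-range mechanisms.} The quark parts of the
dimension-9 operators are \cite{Pas,GHK15}
\begin{align}
{\cal O}_1^{XY}&=(\bar uP_Xd)(\bar uP_Yd),&
{\cal O}_2^{XX}&=(\bar u\sigma^{\mu\nu}P_Xd)(\bar u\sigma_{\mu\nu}P_Xd),
\nonumber\\
{\cal O}_3^{XY}&=(\bar u\gamma^\mu P_Xd)(\bar u\gamma_\mu P_Yd),&
{\cal O}_4^{XY}&=(\bar u\gamma^\mu P_Xd)(\bar u\sigma_{\mu\nu}P_Yd),\\
{\cal O}_5^{XY}&=(\bar u\gamma^\mu P_Xd)(\bar uP_Yd),\nonumber
\end{align}
with $X,Y=L,R$. Up to parity and charge conjugation they form four
sectors, which do not mix:
\begin{equation}
{\rm VLL}:{\cal O}_3^{XX},\qquad
{\rm LR}:{\cal O}_{1,3}^{LR},\qquad
{\rm SLL}:{\cal O}_{1,2}^{XX},\qquad
{\rm V}:{\cal O}_{4,5}^{XY}.
\end{equation}
Label the two $d$ fields by 1, 2 and the two $u^c$ fields by 3, 4. The
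chiralities in the four sectors are $LLRR$, $LRLR$, $LLLL$ and $LLLR$,
respectively.

There are two color singlets, with the pair (12) in a ${\bf 6}$ or a
$\bar{\bf 3}$. On them $t_{34}=t_{12}$, $t_{24}=t_{13}$, $t_{14}=t_{23}$,
and
\begin{equation}\label{eq:color}
t_{12}=\begin{pmatrix}\frac13&0\\0&-\frac23\end{pmatrix},\qquad
t_{13},\,t_{23}=\begin{pmatrix}-\frac56&\mp\frac1{\sqrt2}\\
\mp\frac1{\sqrt2}&-\frac13\end{pmatrix}.
\end{equation}
In the V and SLL sectors the fields 1, 2, 3 have total spin $1/2$. In
the basis where (12) has spin 0 or 1,
\begin{equation}\label{eq:spin}
G_{12}=\begin{pmatrix}12&0\\0&-4\end{pmatrix},\qquad
G_{13},\,G_{23}=\begin{pmatrix}0&\mp4\sqrt3\\ \mp4\sqrt3&8\end{pmatrix}.
\end{equation}
In the V sector $G_{i4}=0$. In the SLL sector $G_{34}=G_{12}$,
$G_{24}=G_{13}$ and $G_{14}=G_{23}$.

Fermi statistics leaves the two orthonormal states $|0,{\bf 6}\rangle$
and $|1,\bar{\bf 3}\rangle$. Let $O$ be ${\cal O}_5$ or ${\cal O}_1$, and
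let $\tilde O$ be its color-crossed partner. In $O$ the pair (13) has
$G_{13}=12$ and $t_{13}=-4/3$. Projecting this eigenvector on the two
allowed states gives, up to a common factor,
\begin{equation}\label{eq:basis}
O,\ \tilde O=\tfrac1{\sqrt6}\,|0,{\bf 6}\rangle
\mp\tfrac12\,|1,\bar{\bf 3}\rangle .
\end{equation}

The matrices (\ref{eq:spin}) obey $\{G_{ij},G_{ik}\}=-8G_{jk}$. Hence
$\Gamma_A=0$ in the SLL sector, while in the V sector
$\Gamma_A=-\frac14\sum_{j<k\le3}\{t_{4j},t_{4k}\}G_{jk}$. One triple of
lines contributes to $\Gamma_B$ in the V sector, and four equal triples
contribute in the SLL sector.

The VLL sector has the single color state ${\bf 6}$, and its only
nonzero $G_{ij}$ are $G_{12}=G_{34}=12$. In the LR sector they are
$G_{13}=G_{24}=12$. There we use the singlet and octet eigenvectors of
$t_{13}$, namely $|{\bf 1}\rangle=(\sqrt2,1)/\sqrt3$ and
$|{\bf 8}\rangle=(1,-\sqrt2)/\sqrt3$. Table~\ref{tab:terms} lists each
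term of Eq.~(\ref{eq:master}) for $C_A=3$, $C_F=4/3$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c}
\hline\hline
&VLL&LR&SLL&V\\ \hline
$\gamma_0$&$4$&$(-16,2,0)$&$(4,-\frac83,4)$&$(2,-\frac43,2)$\\ \hline
$\frac{83}6\gamma_0-\frac{32}3$&$\frac{134}3$&$(-232,17,0)$&
$(\frac{134}3,-\frac{428}9,\frac{166}3)$&$(17,-\frac{262}9,\frac{83}3)$\\
$\sum[t^2(3-15\chi)-18\chi t]$&$-\frac13$&$(8,\frac{29}6,\frac53)$&
$(-12,8,0)$&$(\frac32,9,0)$\\
$-\sum t^2G$&$-\frac83$&$(-\frac{128}3,-\frac23,0)$&
$(-\frac83,-16,\frac{28}3)$&$(-\frac43,-8,\frac{14}3)$\\
$\Gamma_A$&$-\frac{14}3$&$(\frac{16}3,-4,\frac{10}3)$&$0$&
$(-\frac76,-\frac{23}9,-\frac13)$\\
$\Gamma_B$&$0$&$0$&$(0,0,-24)$&$(0,0,-6)$\\ \hline
$\bar\gamma$&$37$&$(-\frac{784}3,\frac{103}6,5)$&
$(30,-\frac{500}9,\frac{122}3)$&$(16,-\frac{92}3,26)$\\
\hline\hline
\end{tabular}
\caption{Anomalous dimensions in the orthonormal bases, with
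$\gamma_1=\bar\gamma-\frac59N_f\gamma_0$. The five middle rows add up to
$\bar\gamma$. A triple $(x,y,w)$ denotes the symmetric matrix with
diagonal $(x,y)$ and off-diagonal entry $\sqrt6\,w$ (SLL, V) or
$\sqrt2\,w$ (LR).}
\label{tab:terms}
\end{table}

The two-loop entry in the last column is the new result.
Reference~\cite{Master} uses the singlet operator $O$ and the octet
operator $\tilde O/2-O/6$, with coefficients $C_6$ and $C_7$. By
Eq.~(\ref{eq:basis}), these obey
\begin{equation}\label{eq:vector}
\boxed{\frac{d}{d\ln\mu}\begin{pmatrix}C_6\\C_7\end{pmatrix}
=\left[a\left(1-\frac59N_fa\right)
\begin{pmatrix}-\frac{40}9&\frac{80}{27}\\[3pt]
\frac43&\frac{46}9\end{pmatrix}
+a^2\begin{pmatrix}-\frac{620}9&\frac{1060}{27}\\[3pt]
\frac{62}3&\frac{488}9\end{pmatrix}\right]
\begin{pmatrix}C_6\\C_7\end{pmatrix}.}
\end{equation}
The same equation holds for $(C_8,C_9)$ and for the two parity-conjugate
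pairs. Its one-loop term agrees with Eq.~(16) of Ref.~\cite{Master}.

The other three columns provide a test. Buras, Misiak and Urban
\cite{BMU} use the basis $(O,\,4O+8\tilde O)$ for SLL and
$(-2\tilde O,\,O)$ for LR. In the LR case $O=|{\bf 1}\rangle$ and
$\tilde O=(|{\bf 1}\rangle+2\sqrt2\,|{\bf 8}\rangle)/3$. In these bases
our results read
\begin{equation}
\bar\gamma_{\rm LR}=\begin{pmatrix}\frac{59}3&174\\[3pt]
-\frac{15}4&-\frac{1583}6\end{pmatrix},\qquad
\bar\gamma_{\rm SLL}=\begin{pmatrix}-\frac{377}3&\frac{101}{36}\\[3pt]
-\frac{1060}3&\frac{901}9\end{pmatrix}.
\end{equation}
Their scheme must be related to ours by Eq.~(\ref{eq:scheme}) with an
$N_f$-independent $r$. The terms linear in $N_f$ fix it completely:
\begin{equation}
r_{\rm VLL}=-2,\qquad
r_{\rm LR}=\begin{pmatrix}1&6\\ \frac32&1\end{pmatrix},\qquad
r_{\rm SLL}=\begin{pmatrix}-2&-\frac1{18}\\[3pt]
-32&\frac{56}9\end{pmatrix}.
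\end{equation}
With no freedom left, we obtain for the $N_f$-independent terms
$\bar\gamma+22r+[r,\gamma_0]$ in the three sectors
\begin{equation}
-7,\qquad
\begin{pmatrix}\frac{71}3&198\\[3pt]
\frac{225}4&-\frac{1343}6\end{pmatrix},\qquad
\begin{pmatrix}-\frac{1459}9&-\frac{35}{36}\\[3pt]
-\frac{6332}9&\frac{2065}9\end{pmatrix}.
\end{equation}
All nine numbers agree with Eqs.~(2.21), (2.24) and (2.20) of
Ref.~\cite{BMU} for three colors. Every term of Eq.~(\ref{eq:master})
that enters the V sector takes part in this test, including $\Gamma_A$
and $\Gamma_B$.

{\bf (B)} {\it Long-range mechanisms.} Here the quark operator is a
bilinear, so $n=2$ and $t=-C_F$. Scalar, vector and tensor currents have
$(G,\chi)=(12,1)$, $(0,0)$ and $(-4,1)$. Equations~(\ref{eq:g0}) and
(\ref{eq:master}) give
\begin{equation}
(\gamma_0,\bar\gamma)=\left(-8,-\tfrac{404}3\right),\quad(0,0),\quad
\left(\tfrac83,\tfrac{124}3\right).
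\end{equation}
The first two are the known $\overline{\rm MS}$ values \cite{BG}. The
third turns into the $\overline{\rm MS}$ value
$\gamma_1=724/9-104N_f/27$ with $r=16/9$.

\subsection{Bounds on ``frozen'' Wilson coefficients}

Fix a sector and use its orthonormal basis. Let $c=C(1\,{\rm GeV})$,
which is related to the high-scale model by perturbative running alone.
Let $M$ be the vector of matrix elements, held fixed as in
Ref.~\cite{GHK}. The IR continuation changes the amplitude from $M^Tc$
to $M^TUc$. We make no assumption about $M$.

{\it The allowed region.} Denote by $\lambda_k^-$ and $\lambda_k^+$ the
smallest and largest eigenvalues of the real symmetric matrix
$\gamma_k$. For $v(\tau)=U(\tau)c$, Eq.~(\ref{eq:U}) gives
\begin{equation}
\frac{d\ln|v|}{d\tau}
=-\frac{v^\dagger(a\gamma_0+a^2\gamma_1)v}{|v|^2}.
\end{equation}
We bound the two Rayleigh quotients by the extreme eigenvalues and
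integrate. For every $c\ne0$,
\begin{equation}\label{eq:bound}
\boxed{\Delta_-\le\frac{|c|}{|Uc|}\le\Delta_+,\qquad
\Delta_\pm=\exp\left(\lambda_0^\pm I_1+\lambda_1^\pm I_2\right).}
\end{equation}

Suppose that a set of measurements, on any isotopes, allows the region
${\cal R}$ of $c$ when the running stops at 1 GeV. With the IR
continuation it allows $U^{-1}{\cal R}$. By Eq.~(\ref{eq:bound}), the
smallest excluded $|c|$ changes by a factor between $\Delta_-$ and
$\Delta_+$. So does the largest allowed $|c|$, if it is finite. In a
sector with one operator, $\Delta_-=\Delta_+$ is the exact change of the
limit on the high-scale coefficient. Table~\ref{tab:bounds} gives the
values.

\begin{table}[t]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|c}
\hline\hline
&&&one loop&two loops&two loops\\
Sector&$\lambda_0^-,\ \lambda_0^+$&$\lambda_1^-,\ \lambda_1^+$&
$\alpha_S^F=0.8$&$\alpha_S^F=0.8$&$\alpha_S^F=2$\\ \hline
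V&$(1\mp\sqrt{241})/3$&$-67.09,\ 51.32$&0.78--1.33&0.74--1.35&0.52--1.86\\
SLL&$2(1\mp\sqrt{241})/3$&$-105.11,\ 77.33$&0.61--1.76&0.57--1.75&
0.31--3.06\\
LR&$-16,\ 2$&$-234.87,\ 14.03$&0.44--1.11&0.36--1.11&0.11--1.23\\
VLL&$4$&$30.33$&1.23&1.23&1.52\\ \hline
LRM scalar&$-8$&$-121.33$&0.67&0.60&0.33\\
LRM vector&$0$&$0$&1&1&1\\
LRM tensor&$8/3$&$36.89$&1.15&1.18&1.43\\
\hline\hline
\end{tabular}
\caption{Eigenvalues for $N_f=3$, and the intervals
$[\Delta_-,\Delta_+]$ from Eqs.~(\ref{eq:moments}) and
(\ref{eq:bound}). Intervals are rounded outwards. They hold for
arbitrary NMEs and for all $\alpha_S^F$ from 0.32 up to the value shown.}
\label{tab:bounds}
\end{table}

{\it An individual model.} A model fixes the direction of $c$, and the
limit on its strength changes by $\Delta=|M^Tc|/|M^TUc|$. In a sector
with two operators, pass to the orthonormal eigenbasis of $\gamma_0$,
labeled $\pm$, and define
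\begin{equation}
f_\pm=\exp\left[-\lambda_0^\pm I_1-(\gamma_1)_{\pm\pm}I_2\right],\qquad
\eta=|(\gamma_1)_{+-}|\,I_2,\qquad \delta=f_-\,(e^\eta-1).
\end{equation}
From Table~\ref{tab:terms}, for $N_f=3$ and $\alpha_S^F=0.8$,
\begin{equation}\label{eq:fvalues}
\begin{array}{l|ccc|ccc}
&(\gamma_1)_{++}&(\gamma_1)_{--}&|(\gamma_1)_{+-}|&f_+&f_-&\delta\\ \hline
{\rm V}&51.30&-67.07&1.58&0.741&1.349&0.0035\\
{\rm SLL}&76.94&-104.72&8.42&0.572&1.735&0.024\\
{\rm LR}&13.83&-234.67&7.07&0.904&2.746&0.032
\end{array}
\end{equation}

Expand $U$ in a Dyson series in $(\gamma_1)_{+-}$. Since
$\lambda_0^-<\lambda_0^+$ and $(\gamma_1)_{--}<(\gamma_1)_{++}$, the norm
of the diagonal evolution over any interval equals its $(-,-)$ entry.
The term of order $k$ therefore has norm at most $f_-\eta^k/k!$, and
\begin{equation}\label{eq:dyson}
\|U-{\rm diag}(f_+,f_-)\|\le\delta .
\end{equation}
Only even orders contribute to the diagonal, and they are non-negative.
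Thus $U_{--}\ge f_-$, and in the same way $(U^{-1})_{++}\ge1/f_+$. It
follows that at $\alpha_S^F=0.8$ neither side of Eq.~(\ref{eq:bound}) can
be improved by as much as 0.1\%.

Let $\rho=M_+c_+/(M_-c_-)$ be the ratio of the two contributions to the
amplitude at 1 GeV. Equation~(\ref{eq:dyson}) gives
\begin{equation}\label{eq:model}
\left|\frac1\Delta-h(\rho)\right|\le\delta\,\frac{|M|\,|c|}{|M^Tc|},
\qquad h(\rho)=\left|\frac{f_-+f_+\rho}{1+\rho}\right| .
\end{equation}
If ${\rm Re}\,\rho\ge0$, then $h^2$ is a weighted average of $f_-^2$,
$f_+f_-$ and $f_+^2$, so $f_+\le h\le f_-$. At fixed $|\rho|$, $h$ is
monotonic in ${\rm Re}\,\rho$, so its extremes occur at real $\rho$. In
the V and SLL sectors, $h$ can therefore leave the interval $[1/2,2]$
only if
\begin{equation}\label{eq:window}
{\rm Re}\,\rho<0\qquad\text{and}\qquad
\frac{2-f_-}{2-f_+}<|\rho|<\frac{2f_--1}{2f_+-1}.
\end{equation}
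For $\alpha_S^F=0.8$ this requires $0.51<|\rho|<3.6$ in the V sector and
$0.18<|\rho|<18$ in the SLL sector.

Equations~(\ref{eq:model}) and (\ref{eq:window}) apply to every
combination of scalar and tensor operators, including the five examined
in Ref.~\cite{GHK}. Some condition on the interference is unavoidable.
Whenever $c$ is not an eigenvector of $U$, there is an $M$ with
$M^TUc=0$ and $M^Tc\ne0$, and for this $M$ the limit disappears.

\section{Discussion and conclusions}

Equations~(\ref{eq:master}) and (\ref{eq:vector}) complete the two-loop
QCD running of the dimension-9 operators of $\znbb$ decay. The vector
matrix is the input that was missing in Ref.~\cite{ACG}. It will also be
needed, together with one-loop matching in the same scheme, to use
future lattice results for these operators at next-to-leading order.

The IR stability observed in Ref.~\cite{GHK} at one loop and for given
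NMEs is replaced by Eq.~(\ref{eq:bound}), which holds at two loops for
all NMEs. At $\alpha_S^F=0.8$ the second loop moves the bounds in the V,
SLL and VLL sectors by at most 6\%. The allowed region of the vector
operators changes in size by at most a factor 1.35, and by less than a
factor of two up to $\alpha_S^F=2$. The factor of two is not universal,
however: in the LR sector the limits can tighten by a factor 2.7 at
$\alpha_S^F=0.8$. Up to the remainder in Eq.~(\ref{eq:model}), the limit
on a single model can move further than these bounds only through
destructive interference.

These numbers refer to our scheme and to the prescription
(\ref{eq:moments}). They do not bound higher loops, which may be
important at $\alpha_S^F=2$. Other couplings can be inserted in
Eq.~(\ref{eq:bound}) through their moments. For example, if
Eq.~(\ref{eq:U}) is integrated in $\ln\mu$ from 1 GeV to 100 MeV with any
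$\alpha_s\le0.8$, then $I_k\le(0.8/4\pi)^k\ln10$, and the interval for the
V sector widens to 0.26--3.7. The analytic powers of the coupling used in
Ref.~\cite{ACG} are not of the form (\ref{eq:U}) and are not covered.
Eliminating the dependence on the prescription will require
non-perturbative matrix elements, in particular those of the vector
operators.

\end{document}
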